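# The minimax regret of batched bandits, up to universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret of stochastic bandits with $K$ arms, $M$ batches and horizon $T$, up to universal constants, for all $K$, $M$ and $T$. The rate is given by an explicit scalar recursion. It is attained with batch sizes fixed in advance, and adaptive batch sizes gain at most a constant factor. For two arms the rate is $T^{1/(2-2^{1-M})}$, with no logarithmic factor. For many arms and a long horizon, a specific power of $\log K$ is necessary and sufficient. When $K$ is large and $T\ge K\log(eK)$, the number of batches needed for regret $O(\sqrt{KT})$ is $\log_2\log(T/K)+(1+o(1))\log_2\log\log K$.

## 1. Setting and previous results

There are $K\ge2$ arms. Arm $i$ gives independent, identically distributed rewards $X$ with mean $\mu_i$, and $\mathbb E e^{\lambda(X-\mu_i)}\le e^{\lambda^2/2}$ for all real $\lambda$. Fix an optimal arm $\star$. We assume $\mu_\star-\mu_i\le D$ for all $i$, where $D>0$ is known. The regret of pulling arms $I_1,\dots,I_T$ is $\mathbb E\sum_{t\le T}(\mu_\star-\mu_{I_t})$.

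An *$M$-batch policy* uses a grid $0=\tau_0\le\tau_1\le\dots\le\tau_M=T$. All pulls in $(\tau_{m-1},\tau_m]$ are chosen from internal randomness and the rewards observed up to time $\tau_{m-1}$. The grid is *static* if it is deterministic. It is *adaptive* if $\tau_m$ may be chosen from the same information as the pulls of batch $m$. The corresponding minimax regrets are $\mathcal R^{\rm st}\ge\mathcal R^{\rm ad}$.

Throughout,
$$L=\log(eK),\qquad \beta=\frac1{2-2^{1-M}},$$
and $\lesssim,\gtrsim,\asymp$ hide only universal constants.

The best previous bounds that I know of are as follows.

* **Perchet, Rigollet, Chassang and Snowberg [1]** treat $K=2$ and $D=1$. For $2^M\le\log(2T)/6$ they prove
$$T^\beta\lesssim\mathcal R^{\rm st}\lesssim T^\beta\Big(\frac{\log T}{2^M-1}\Big)^{\frac14-\frac{3}{4(2^M-1)}}.$$
These bounds match when $M=2$ or $2^M\asymp\log T$, but not for any fixed $M\ge3$.
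* **Gao, Han, Ren and Zhou [2]** treat general $K$ with $D=\sqrt K$. Neglecting the rounding of pull counts, they obtain the upper bound $O\big(\log K\sqrt{\log(KT)}\,\sqrt K\,T^\beta\big)$. They prove $\mathcal R^{\rm st}\gtrsim\sqrt K\,T^\beta$ and $\mathcal R^{\rm ad}\gtrsim M^{-2}\sqrt K\,T^\beta$. They leave open whether the factor $M^{-2}$ can be removed.
* **Simchi-Levi and Xu [3]**, in their work on switching constraints, obtain the rate $K^{1-\beta}T^\beta$ for $D=1$, up to logarithmic factors.

Without batching, the rate is $\sqrt{KT}$ for $T\ge K$ and rewards in $[0,1]$ [4]. Recent results for related batched models have similar gaps. For kernelized bandits, the adaptive-grid lower bound of [5] loses a power of $M$. For externally imposed grids, the worst-case stochastic bounds of [6] lose logarithmic factors.

## 2. New results

For positive numbers $x_1,\dots,x_m$, define the *tower* $\operatorname{Tw}(x_1,\dots,x_m)=y_m$ by
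$$y_0=0,\qquad y_k=x_ke^{y_{k-1}}.$$
Given $R>0$, put $\varepsilon_0=D$, and for $m\ge1$ put
$$t_m=\frac R{\varepsilon_{m-1}},\qquad \varepsilon_m=\max\Big\{\varepsilon\in(0,D]:\ \operatorname{Tw}\Big(\frac{\varepsilon^2t_1}K,\dots,\frac{\varepsilon^2t_m}K\Big)\le L\Big\}.\tag{1}$$
Finally, let
$$\Psi=\inf\{R>0:\ t_M(R)\ge T\}.$$

Here is the intuition. Suppose one arm is better than the others by $\varepsilon$. Once the learner has $y$ nats of evidence about it, only a fraction $e^{-y}$ of the arms remain plausible, so the next batch is $e^y$ times more informative. Thus $\varepsilon_m$ is the smallest gap that can be resolved in $m$ batches. A regret budget $R$ lets the next batch run until time $R/\varepsilon_m$.

**Theorem 1.** For all $K\ge2$, $M\ge1$, $T\ge1$ and $D>0$,
$$\mathcal R^{\rm ad}\asymp\mathcal R^{\rm st}\asymp\Psi+D\min(K,T).$$
The upper bound is attained by an explicit policy. The lower bound holds for unit-variance Gaussian rewards and, if $D\le1$, for $\{-1,1\}$-valued rewards. If $D=1$, the term $D\min(K,T)$ can be omitted.

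The recursion has a closed-form solution in the main regimes.

**Corollary 2.** Let $\Phi(\Lambda)=(K\Lambda)^{1-\beta}T^\beta D^{2\beta-1}$. Then $\Psi\le\Phi(L)$. If $1\le\Lambda\le L$ and $TD^2\ge K\Lambda^{(2^M+1)/2}$, then $\Psi\ge e^{-1/2}\Phi(\Lambda)$. In particular:

**(a)** If $K=2$ and $D=1$, then $\mathcal R^{\rm ad}\asymp\mathcal R^{\rm st}\asymp T^\beta$ for all $M$ and all $T\ge2$.

**(b)** If $D=1$ and $T\ge KL^{(2^M+1)/2}$, then
$$\mathcal R^{\rm ad}\asymp\mathcal R^{\rm st}\asymp(K\log K)^{1-\beta}\,T^\beta .$$

**(c)** If $D=\sqrt K$, then $\mathcal R^{\rm ad}\gtrsim\sqrt K\,T^\beta$ for all $K,M,T$.

Part (a) closes the gap in [1]. Part (b) improves both the upper and the lower bounds known for $K$ arms. Part (c) answers the question of [2] for minimax regret.

Next we count the batches needed to match the unbatched rate. Let $L_1=L$ and $L_{j+1}=\log L_j$, up to the first index $j^*$ with $L_{j^*}\le1$. Thus $j^*=\log^*K+O(1)$. For $v\ge1$, let $J(v)=\min\{j:L_j\le v\}$.

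**Corollary 3.** Let $D=1$ and $T\ge2K$. For every $A$ above a universal constant, the least number of batches (static or adaptive) that gives minimax regret at most $A\sqrt{KT}$ is
$$\sum_{s=0}^{\lfloor\log_2\log_2(T/K)\rfloor}J\big(2^{2^s}\big)+O_A(j^*\log j^*).\tag{2}$$
For large $K$ and $T\ge KL$, this equals
$$\log_2\log(T/K)+\log_2\log\log K+O_A(\log\log\log\log K).$$

So $(1+o(1))\log_2\log T$ batches always suffice for regret $O(\sqrt{KT})$, whereas $\log_2\log T+O(1)$ batches do not when, for example, $K=\lfloor\sqrt T\rfloor$.

I do not optimize the universal constants, and I do not address the gap-dependent criteria of [1, 2].

**Ideas used from elsewhere.** Towers and iterated logarithms are known to govern best-arm identification with few rounds [7, 8]. The negative branch of the function $g$ in Section 4 is a form of inverse gap weighting, due to Abe and Long [9] and developed in [10, 11]. The lower bound compares an adaptive grid with a reference grid, as in [2]. The proofs below are self-contained.

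## 3. Preliminaries

The following properties of the tower follow by induction.

* **(T1)** It is continuous and strictly increasing in each entry. Deleting initial entries does not increase it. In particular, $y_m\ge x_m$.
* **(T2)** If $x_1,\dots,x_k\le1/e$, then $y_k\le1$.
* **(T3)** If $(x_k)$ is nondecreasing, so is $(y_k)$.

By (T3) and induction, $\varepsilon_m$ is nonincreasing and $t_m$ is nondecreasing in $m$. By (T1) and induction, $t_m(R)$ is strictly increasing in $R$. If $\varepsilon_m<D$, the tower in (1) equals $L$ at $\varepsilon=\varepsilon_m$.

If $D=1$ and $R=\min(K,T)/e$, then (T2) gives $\varepsilon_m=1$ for all $m$, so $t_M=R<T$. Hence $\min(K,T)\le e\Psi$, which proves the last sentence of Theorem 1.

The next lemma is what avoids factors of $M$ in both bounds.

**Lemma 4.** Let $N\ge0$, and let $f(m)\in\{0,\dots,m-1\}$ for $1\le m\le N$. There are weights $h_0,\dots,h_N\ge1$ such that
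$$h_N=1,\qquad\sum_m h_m^{-1}\le2,\qquad h_{f(m)+\ell}\le4^{\ell+1}h_m\quad(0\le\ell\le N-f(m)).$$

*Proof.* Consider the directed graph on $\{0,\dots,N\}$ with edges $m\to f(m)$ and $m\to m+1$. Every vertex is reachable from $N$. Let $d(m)$ be the distance from $N$ to $m$, and put $h_m=4^{d(m)}$. At most $2^d$ vertices lie at distance $d$, so $\sum_m h_m^{-1}\le\sum_d2^{-d}=2$. Also $d(f(m)+\ell)\le d(m)+1+\ell$. ∎

## 4. The upper bound

Fix $R$ with $t_M(R)\ge T$. We construct a static policy with regret $O(R+KD)$. Regret is also at most $TD$, so this proves the upper bound in Theorem 1.

The policy never eliminates an arm. It reweights the arms smoothly, and so it needs no confidence level depending on $T$.

### 4.1 Experiments and scores

In batch 1, pull each arm once and store the reward as that arm's *reserve observation*.

An *experiment* is specified by a request $w\in[0,\infty)^K$ determined by earlier batches. It pulls arm $i$ exactly $\lfloor w_i\rfloor$ times. Let $\hat\mu_i$ be the average of these fresh rewards, or the reserve observation if $w_i<1$. Put
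$$n_i=\max(1,\lfloor w_i\rfloor)\ge w_i/2,\qquad Z_i=\sqrt{n_i}(\hat\mu_i-\mu_i),\qquad \xi_i=2e^{Z_i^2/4}.$$

If $Z$ is centered and 1-sub-Gaussian, and $\zeta$ is an independent standard normal, then $\mathbb Ee^{Z^2/4}=\mathbb Ee^{\zeta Z/\sqrt2}\le\mathbb Ee^{\zeta^2/4}=\sqrt2$. Apply this conditionally on the past to the fresh rewards, and unconditionally to the reserve observation. Adding the two contributions gives $\mathbb E\xi_i\le4\sqrt2$. Also $1+|z|\le2+z^2/4\le2e^{z^2/8}$. Hence
$$\mathbb E\xi_i\le6,\qquad (1+|Z_i|)e^{Z_i^2/8}\le\xi_i,\qquad(1+|Z_i|)^2\le2\xi_i.\tag{3}$$
We will not need independence between different $\xi$'s.

Define the *score* of arm $i$ at level $\lambda\in\mathbb R$ by
$$G_i(\lambda)=\sqrt{n_i}\;g\big(\sqrt{n_i}(\hat\mu_i-\lambda)\big),\qquad g(z)=\begin{cases}e^{z^2/8},&z\ge0,\\ 1/(1+|z|),&z<0.\end{cases}$$
As a function of $\lambda$, it is continuous and decreases strictly from $\infty$ to $0$.

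**Lemma 5.** For every $\lambda$,
$$G_i(\lambda)(\lambda-\mu_i)\le\xi_i,\qquad \frac1{G_i(\lambda)}\le\frac{1+|Z_i|}{\sqrt{n_i}}+(\lambda-\mu_i)_+.$$

*Proof.* Put $z=\sqrt{n_i}(\hat\mu_i-\lambda)$. Then $G_i(\lambda)(\lambda-\mu_i)=g(z)(Z_i-z)$. This is at most $0$ if $z\ge Z_i$, at most $Z_ie^{Z_i^2/8}$ if $0\le z<Z_i$, and at most $1+|Z_i|$ if $z<0$. The first claim follows from (3). The second follows from $1/g(z)\le1+(-z)_+$. ∎

### 4.2 The policy

For each $m\in\{0,\dots,M-1\}$, a *procedure $m$* outputs a distribution $p_m$ on the arms and a level $\nu_m$ at the end of batch $m$. The procedures run in parallel.

Call $m$ *idle* if $\varepsilon_m=D$; this includes $m=0$. An idle procedure makes no pulls and outputs the uniform distribution and $\nu_m=-\infty$.

Otherwise call $m$ *active*. When discussing an active $m$, write $x_k=\varepsilon_m^2t_k/K$ and $y_k=\operatorname{Tw}(x_1,\dots,x_k)$. Then $y_m=L>1$. By (T2), there is a first index $a=a(m)\le m$ with $x_a\ge1/e$, and $y_{a-1}\le1$.

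Apply Lemma 4 with $N=M-1$, taking $f(m)=a(m)-1$ for active $m$ and $f(m)=m-1$ for idle $m\ge1$. Put $\delta_m=h_m\varepsilon_m$ for all $m$. For active $m$ and $0\le\ell\le m-a$, define the budget
$$B_{m,\ell}=8^{-\ell}\,t_{a+\ell}/h_m^2,\qquad\text{so that}\qquad\delta_m^2B_{m,\ell}=8^{-\ell}Kx_{a+\ell}.\tag{4}$$

An active procedure $m$ runs experiments $\ell=0,\dots,m-a$. Experiment $\ell$ takes place in batch $a+\ell$, and its quantities carry the subscript $\ell$.

1. Experiment $0$ has request $B_{m,0}\,p_{a-1}$.
2. After experiment $\ell$, let $\lambda_\ell$ be the unique level for which
$$q_{\ell,i}=\frac{\delta_m}K\,2^{-\ell}G_{\ell,i}(\lambda_\ell)$$
is a probability vector.
3. If $k=a+\ell<m$, experiment $\ell+1$ has request $B_{m,\ell+1}\,\pi_\ell\,q_\ell$, where
$$\pi_\ell=\frac{\delta_m+\delta_k}{\delta_m+\delta_k+(\nu_k-\lambda_\ell)_+}\in(0,1].$$
4. After the last experiment, let $\nu_m$ be the unique level for which
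$$p_{m,i}=\frac{\delta_m}K\sum_{\ell=0}^{m-a}2^{-\ell}G_{\ell,i}(\nu_m)$$
is a probability vector.

Every request in batch $k$ uses only information available at the end of batch $k-1$.

Experiment $\ell$ of procedure $m$ is given a *block* of exactly $\lfloor B_{m,\ell}\rfloor$ time slots in batch $k=a+\ell$. Its pulls fit in the block because its request sums to at most $B_{m,\ell}$. Unused slots are filled with arms drawn from $p_{k-1}$.

Batch $M$ draws arms from $p_{M-1}$ until time $T$. If time $T$ is reached earlier, the policy stops, which can only reduce the regret. All batch lengths are deterministic.

### 4.3 Accuracy of the procedures

For active $m$, put
$$U_m=\sum_{\ell=0}^{m-a}2^{-\ell}\frac1K\sum_i\xi_{\ell,i},$$
and put $U_m=0$ for idle $m$. By (3), $\mathbb EU_m\le12$.

For a distribution $p$, let $r(p)=\sum_ip_i(\mu_\star-\mu_i)\ge0$. For active $m$, the first inequality of Lemma 5 gives
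$$r(p_m)\le\mu_\star-\nu_m+\delta_mU_m,\qquad r(q_\ell)\le\mu_\star-\lambda_\ell+\delta_mU_m.\tag{5}$$
Since $r(p_m)\ge0$, we have for every $m$, idle or active,
$$\nu_m\le\mu_\star+\delta_mU_m.\tag{6}$$
Since the scores are positive and decreasing, we also have $\lambda_\ell\le\nu_m$.

We first show that the optimal arm keeps weight of order $1/K$.

**Lemma 6.** Let $V_m=1/(Kp_{m,\star})$. Then $\mathbb EV_m\le96$.

*Proof.* For idle $m$, $V_m=1$. For active $m$, (4) gives
$$\delta_m^2n_{0,\star}\ge\frac{x_a}{2V_{a-1}}\ge\frac1{6V_{a-1}}.\tag{7}$$
Keep only the term $\ell=0$ in $p_{m,\star}$. The second inequality of Lemma 5, together with (6), (7) and (3), gives
$$V_m\le U_m+(1+|Z_{0,\star}|)\sqrt{6V_{a-1}}\le U_m+6\xi_{0,\star}+\tfrac12V_{a-1}.$$
So $\mathbb EV_m\le48+\frac12\mathbb EV_{a-1}$, and the claim follows by induction on $m$. ∎

Next we show that $\nu_m$ cannot be far below $\mu_\star$. If it were, the weight of the optimal arm would grow faster than the tower and would exceed $1$.

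**Lemma 7.** For active $m$, $\mathbb E(\mu_\star-\nu_m)_+\lesssim\delta_m$. For every $m$, $\mathbb E\,r(p_m)\lesssim\delta_m$.

*Proof.* For idle $m$, $r(p_m)\le D\le\delta_m$. For active $m$, the second claim follows from the first and (5). To prove the first, let
$$Q=1+V_{a-1}+\sum_{\ell=0}^{m-a}2^{-\ell}\big(Z_{\ell,\star}^2+U_{a+\ell}\big).$$
Then $\mathbb EQ\le1+96+24+24$. It suffices to show that $\mu_\star-\nu_m<384\,Q\,\delta_m$ for every outcome.

Suppose this fails for some outcome. Put
$$\gamma_\ell=(\mu_\star-\lambda_\ell)/\delta_m\ge384\,Q,\qquad\alpha_\ell=\delta_m^2n_{\ell,\star}.$$
We show by induction that, for $0\le\ell\le m-a$,
$$\alpha_\ell\ge\frac{y_{a+\ell}+2^\ell}{12Q}.\tag{8}$$
For $\ell=0$ this follows from (7), because $y_a+1\le2ex_a\le6x_a$.

Assume (8) for $\ell$, and write $y=y_{a+\ell}$ and $s=2^\ell\gamma_\ell\ge384\cdot2^\ell Q$. Then
$$\gamma_\ell^2\alpha_\ell\ge32\gamma_\ell(y+2^\ell)\ge32(y+s),\qquad Z_{\ell,\star}^2\le2^\ell Q\le s.$$
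The argument of $g$ in $G_{\ell,\star}(\lambda_\ell)$ is therefore
$$z=\gamma_\ell\sqrt{\alpha_\ell}+Z_{\ell,\star}\ge\tfrac12\gamma_\ell\sqrt{\alpha_\ell},$$
so $g(z)\ge e^{y+s}$. Since $\alpha_\ell\ge1/(12Q)$ and $2^\ell\sqrt{12Q}\le s$,
$$Kq_{\ell,\star}=2^{-\ell}\sqrt{\alpha_\ell}\,g(z)\ge e^{y+s}/s.\tag{9}$$

If $\ell<m-a$, then (6) gives $1/\pi_\ell\le1+U_{a+\ell}+\gamma_\ell\le2s$. Using (4), (9), $8^\ell\le s^3$ and $s\ge384$, we get
$$\alpha_{\ell+1}\ge\tfrac12\,8^{-\ell-1}x_{a+\ell+1}\,\pi_\ell\,Kq_{\ell,\star}\ge y_{a+\ell+1}\frac{e^s}{32s^5}\ge s\,y_{a+\ell+1}.$$
Since $y_{a+\ell+1}\ge1/e$ and $s\ge384\cdot2^\ell$, the right side is at least $y_{a+\ell+1}+2^{\ell+1}$. This proves (8) for $\ell+1$.

Hence (9) holds at $\ell=m-a$, where $y=L$. It gives $Kq_{\ell,\star}>e^L>K$, which is impossible for a probability vector. ∎

### 4.4 Summing the regret

Consider the block of experiment $\ell$ of procedure $m$, in batch $k=a+\ell$. We claim that its expected regret is $O\big(B_{m,\ell}(\delta_m+\delta_{k-1})\big)$.

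The filler pulls cost at most $B_{m,\ell}\,\mathbb E\,r(p_{k-1})$, and so do the requested pulls when $\ell=0$. Lemma 7 bounds both.

When $\ell\ge1$, the requested pulls cost at most $B_{m,\ell}\,\mathbb E[\pi_{\ell-1}r(q_{\ell-1})]$. If $k-1$ is idle, then $r(q_{\ell-1})\le D\le\delta_{k-1}$. If $k-1$ is active, then (5) and the definition of $\pi_{\ell-1}$ give
$$\begin{aligned}\pi_{\ell-1}r(q_{\ell-1})&\le(\mu_\star-\nu_{k-1})_++\pi_{\ell-1}(\nu_{k-1}-\lambda_{\ell-1})_++\delta_mU_m\\&\le(\mu_\star-\nu_{k-1})_++\delta_m+\delta_{k-1}+\delta_mU_m.\end{aligned}$$
Lemma 7 now proves the claim.

We have $\varepsilon_m\le\varepsilon_{k-1}=R/t_k$, and Lemma 4 gives $h_{k-1}\le4^{\ell+1}h_m$. Therefore
$$B_{m,\ell}(\delta_m+\delta_{k-1})\le8^{-\ell}(1+4^{\ell+1})\frac R{h_m}\le5\cdot2^{-\ell}\frac R{h_m}.$$
These terms sum to at most $20R$ over all $\ell$ and $m$.

The reserve observations cost at most $KD$. Since $h_{M-1}=1$, the last batch costs $O(T\varepsilon_{M-1})=O(RT/t_M)=O(R)$. The total regret is $O(R+KD)$. ∎

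## 5. The lower bound

Fix a policy with an adaptive grid. Realize the rewards on $K$ independent infinite *tapes*: the $j$-th pull of arm $i$ reads entry $j$ of tape $i$. Let $N_i(t)$ be the number of pulls of arm $i$ up to time $\min(\lfloor t\rfloor,T)$.

Under $P_0$, all entries are $\mathcal N(0,1)$. Under $P_i$, the entries of tape $i$ are $\mathcal N(\Delta,1)$ instead, where $\Delta\le D$ is chosen below.

Call an event *$(i,n)$-local* if it is determined by the policy's internal randomness, the tapes other than $i$, and the first $\lfloor n\rfloor$ entries of tape $i$. We use two examples.

* For deterministic $t$, the event $\{N_i(t)>n\}$ is $(i,n)$-local, because a pull is chosen before its reward is seen.
* If $E$ is determined by the internal randomness and the first $k$ batches, then $E\cap\{N_i(\tau_k)\le n\}$ is $(i,n)$-local. Note that $\tau_{k+1}$ and the pulls of batch $k+1$ are so determined.

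The likelihood ratio of $\lfloor n\rfloor$ entries has second moment at most $e^{n\Delta^2}$ under $P_0$. By Cauchy–Schwarz, every $(i,n)$-local event $A$ satisfies
$$P_i(A)\le\big(e^{n\Delta^2}P_0(A)\big)^{1/2}.\tag{10}$$
This moment bound is the only property of Gaussians that we use. It also holds for $\{-1,1\}$-valued rewards with means $0$ and $\Delta\le1$, where the second moment per entry is $1+\Delta^2$.

**The term $D\min(K,T)$.** Take $\Delta=D$ and $t=\min(T,\lfloor K/2\rfloor)$. Some arm $i$ has $P_0(N_i(t)=0)\ge1/2$. This event is $(i,0)$-local, so it has the same probability under $P_i$. The regret under $P_i$ is thus at least $Dt/2\gtrsim D\min(K,T)$.

**The term $\Psi$.** Fix $R<\Psi$, so that $t_M<T$. We find an instance with regret $\gtrsim R$.

*Step 1: find a batch that ends too late.* For $0\le m<M$, let $b(m)$ be the number of indices $k\in\{1,\dots,m\}$ with $\varepsilon_m^2t_k/K<1$. Apply Lemma 4 with $N=M$ and $f(m+1)=b(m)$. Define reference times $s_0=0$ and $s_k=h_k^6t_k/2$.

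Since $s_M<T=\tau_M$, the events
$$F_m=\{\tau_k\le s_k\text{ for all }k\le m,\ \ \tau_{m+1}>s_{m+1}\},\qquad0\le m<M,$$
partition the sample space. Since $\sum_kh_k^{-1}\le2$, we can fix $m$ with $P_0(F_m)\ge1/(2h_{m+1})$.

Write $F=F_m$, $h=h_{m+1}$, $b=b(m)$, $x_k=\varepsilon_m^2t_k/K$ (with $x_0=0$), and $y_k=\operatorname{Tw}(x_1,\dots,x_k)$. Then $x_b<1$ and $y_m\le L$. For $b<k\le m$ we have $x_k\ge1$, so $e^y\ge2y$ gives
$$y_{b+\ell}\ge2^{\ell-1}\qquad(1\le\ell\le m-b).\tag{11}$$

For a universal constant $\kappa\in(0,1)$ chosen in Step 2, set
$$\Delta=\frac{\kappa\varepsilon_m}{h^5},\qquad\theta=\frac1{(64h)^2},\qquad n_b=\frac\theta{\Delta^2},\qquad n_k=\frac{\theta y_k}{\Delta^2}\quad(b<k\le m).$$
The thresholds $n_k$ are nondecreasing, and $n_m\Delta^2\le\theta L$. Since $h_{b+\ell}\le4^{\ell+1}h$,
$$\frac{s_{b+\ell}\,\Delta^2}{K\theta}\le\Big(\frac{64^{\ell+2}\kappa}h\Big)^2x_{b+\ell}\qquad(0\le\ell\le m-b).\tag{12}$$

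Let $\tilde P_i$ be the law under which only the first $\lfloor n_m\rfloor$ entries of tape $i$ have mean $\Delta$. It agrees with $P_i$ on $(i,n_m)$-local events.

*Step 2: the good arm is rarely pulled more than $n_m$ times.* Define $A_{i,b}=\{N_i(s_b)>n_b\}$, which is $(i,n_b)$-local. For $b<k\le m$, define
$$A_{i,k}=\{N_i(\tau_{k-1})\le n_{k-1},\ N_i(\tau_k)>n_k,\ \tau_k\le s_k\},$$
which is $(i,n_{k-1})$-local. Then
$$F\cap\{N_i(\tau_m)>n_m\}\subseteq\bigcup_{k=b}^mA_{i,k}.$$

For each $k$ and each outcome, at most $s_k/n_k$ of the events $A_{1,k},\dots,A_{K,k}$ occur. Put $n_{b-1}=n_b$. By (10) and Jensen's inequality,
$$\frac1K\sum_i\tilde P_i(A_{i,k})\le\Big(e^{n_{k-1}\Delta^2}\frac{s_k}{Kn_k}\Big)^{1/2}.$$

Write $k=b+\ell$. By (12), the right side is at most $64^{\ell+2}\kappa/h$ times the following factor:

* $(e^\theta x_b)^{1/2}\le\sqrt e$ if $\ell=0$;
* $(e^\theta x_k/y_k)^{1/2}\le\sqrt e$ if $\ell=1$;
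* $(e^{\theta y_{k-1}}x_k/y_k)^{1/2}=e^{-(1-\theta)y_{k-1}/2}\le\exp(-2^{\ell-4})$ if $\ell\ge2$, by (11).

Choose $\kappa$ so that $\kappa\sum_{\ell\ge0}64^{\ell+2}\exp(1-2^{\ell-4})=1/16$. Then
$$\frac1K\sum_i\tilde P_i\big(F,\ N_i(\tau_m)>n_m\big)\le\frac1{16h}.\tag{13}$$

*Step 3: the good arm is not identified.* Let $\hat\imath$ be the most pulled arm up to time $\tau_{m+1}$, with ties broken by index. Let $E_i=F\cap\{\hat\imath\ne i\}$. This event is determined by the internal randomness and the first $m$ batches.

Under $P_0$, the likelihood ratios $W_i=d\tilde P_i/dP_0$ are independent, since they depend on different tapes. Each has mean $1$ and variance at most
$$e^{\theta L}-1\le\theta e^L=e\theta K.$$
Hence $\mathbb E_0|\sum_i(W_i-1)|$ and $\mathbb E_0\max_i|W_i-1|$ are both at most $K\sqrt{e\theta}$. It follows that
$$\frac1K\sum_i\tilde P_i(E_i)=\mathbb E_0\Big[\mathbf 1_F\frac1K\sum_{i\ne\hat\imath}W_i\Big]\ge\frac{K-1}KP_0(F)-2\sqrt{e\theta}\ge\frac1{4h}-\frac1{16h}.$$

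The measures $P_i$ and $\tilde P_i$ agree on $E_i\cap\{N_i(\tau_m)\le n_m\}$. Subtracting (13), we find an arm $i$ with $P_i(E_i)\ge1/(8h)$.

On $E_i$, at least $\tau_{m+1}/2>s_{m+1}/2$ pulls go to arms other than $i$. So the regret under $P_i$ is at least
$$\frac{\Delta s_{m+1}}{16h}=\frac{\kappa\,\varepsilon_mt_{m+1}}{32}=\frac{\kappa R}{32}.$$
This completes the proof of Theorem 1. ∎

## 6. Solving the recursion

### 6.1 Proof of Corollary 2

For $\Lambda\in[1,L]$, put
$$u=\Big(\frac{TD^2}{K\Lambda}\Big)^\beta,\qquad\bar t_m=\frac{K\Lambda}{D^2}\,u^{2-2^{1-m}}.$$
Then $\bar t_1=\Phi(\Lambda)/D$, $\ \bar t_{m+1}=\Phi(\Lambda)\sqrt{\bar t_m/(K\Lambda)}$, and $\bar t_M=T$.

For the upper bound, take $\Lambda=L$ and $R=\Phi(L)$. By (T1), $\varepsilon_m\le\sqrt{KL/t_m}$. Induction gives $t_m\ge\bar t_m$, so $\Psi\le\Phi(L)$.

For the lower bound, the hypothesis gives $u\ge1$ and, for $2\le m\le M-1$,
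$$\bar t_m/\bar t_{m-1}=u^{2^{1-m}}\ge\Big(\frac{TD^2}{K\Lambda}\Big)^{2/(2^M-1)}\ge\Lambda.$$
Take $R=e^{-1/2}\Phi(\Lambda)$, so that $t_1\le\bar t_1$. Suppose that $m<M$ and $t_k\le\bar t_k$ for all $k\le m$. Let $\varepsilon=\sqrt{K\Lambda/(e\bar t_m)}\le D$.

At this $\varepsilon$, the first $m-1$ entries of the tower in (1) are at most $1/e$, and the last is at most $\Lambda/e$. By (T2), the tower is at most $\Lambda\le L$. Thus $\varepsilon_m\ge\varepsilon$ and $t_{m+1}\le\bar t_{m+1}$. We conclude that $t_M\le T$, so $\Psi\ge R$.

Parts (a) and (c) follow from Theorem 1 with $\Lambda=1$, and part (b) with $\Lambda=L$. ∎

### 6.2 Proof of Corollary 3

Let $D=1$, $n=T/K$ and $S=\lfloor\log_2\log_2n\rfloor$. Write $\Sigma$ for the sum in (2). Put $R=\rho\sqrt{KT}$ and $v_m=R^2/(Kt_m)$. The sequence $(v_m)$ is nonincreasing, and (1) becomes
$$v_1=\rho\sqrt n,\qquad v_{m+1}=\max\{v\in(0,v_1]:\operatorname{Tw}(v^2/v_1,\dots,v^2/v_m)\le L\}.\tag{14}$$
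The condition $t_M\ge T$ reads $v_M\le\rho^2$.

**Sufficiency.** For $j\le j^*$, let $\bar L_j=\max(1,L_j)$. Then
$$v_{m+j}\le(\bar L_jv_m)^{1/2}.\tag{15}$$
Indeed, otherwise the last $j$ entries of the tower defining $v_{m+j}$ would all exceed $\bar L_j$. That tower would then exceed $\exp^{\circ(j-1)}(L_j)=L$, where $\exp^{\circ j}$ is the $j$-fold iterated exponential.

Take $\rho=8$. Let $j_s\le j^*$ be the least $j$ with $\log_2\bar L_j\le2^s/j^2$. Apply (15) successively with $j=j_S,j_{S-1},\dots,j_0$. For $M=1+\sum_sj_s$ this gives
$$\log_2v_M\le2^{-S-1}\log_2v_1+\sum_{s=0}^S2^{-s-1}\log_2\bar L_{j_s}\le2+\sum_{j\ge1}j^{-2}<6.$$
Here the terms with $j_s=j$ are bounded by a geometric series with sum at most $j^{-2}$. Hence $\Psi\le8\sqrt{KT}$, and Theorem 1 gives regret $O(\sqrt{KT})$. Finally,
$$\sum_sj_s-\Sigma\le\sum_{j<j^*}\#\{s:\log_2L_j\le2^s<j^2\log_2L_j\}=O(j^*\log j^*).$$

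**Necessity.** Suppose $\mathcal R^{\rm ad}\le A\sqrt{KT}$. By Theorem 1, $v_M\le\rho^2$ for some $\rho\ge1$ depending only on $A$. We claim that for every $v\ge1$, with $j=J(6v)$,
$$v_{m+1}\le v<v_1\quad\Longrightarrow\quad j\le m\ \text{ and }\ v_{m+1-j}\le ev^2.\tag{16}$$

Since $v_{m+1}<v_1$, the tower with entries $x_k=v_{m+1}^2/v_k\le v$, $k\le m$, equals $L$. Let $a$ be the first index with $x_a\ge1/e$. By (T2), $y_a\le ev$. From $y_{k+1}\le ve^{y_k}$, induction gives $2y_{a+\ell}\le\exp^{\circ\ell}(6v)$. Taking $\ell=m-a$ shows $j\le m-a+1$. Hence $v_{m+1-j}\le v_a\le ev^2$, which proves (16).

Put $u_s=(e\rho^2)^{2^s}/e$, so that $u_0=\rho^2$ and $u_{s+1}=eu_s^2$. Iterating (16) backwards from $v_M\le u_0$ gives
$$M\ge\sum_{s:\,u_s<v_1}J(6u_s).$$
Choose $s_0=s_0(A)$ with $6u_s\le2^{2^{s+s_0}}$ for all $s\ge0$. If $s+s_0\le S-1$, then $u_s<\sqrt n\le v_1$. Since $J$ is nonincreasing and at most $j^*$, we get $M\ge\Sigma-(s_0+1)j^*$. This proves (2).

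If $n\ge L$, then
$$\Sigma=S+1+\sum_{j<j^*}\#\{s\ge0:2^{2^s}<L_j\}.$$
For large $K$, the term $j=1$ is $\log_2\log\log K+O(1)$. The terms $j\ge2$ and the error in (2) total $O_A(\log\log\log\log K)$. ∎

### 6.3 An example: three batches

Let $M=3$ and $D=1$. Corollary 2(b) gives the rate $(K\log K)^{3/7}T^{4/7}$ when $T\ge KL^{9/2}$. Shorter horizons behave differently.

With $r=R/K$, recursion (14) gives $v_1=r$, $v_2=\min(r,\sqrt{rL})$ and $v_3=\min(r,\sqrt{rx})$, where
$$xe^x=L\min(1,\sqrt{L/r}).$$
At $R=\Psi$ we have $v_3=r^2/n$, so $r=\min\{n,(n^2x)^{1/3}\}$.

We always have $x\le\log(eL)$. If $n\le L^4$, this gives $r\le L^{8/3}\log^{1/3}(eL)$, and so $xe^x\ge(L/\log(eL))^{1/6}$. Therefore $x\asymp\log(eL)$, and
$$\mathcal R^{\rm ad}\asymp\mathcal R^{\rm st}\asymp\min\big\{T,\ (K\log(eL))^{1/3}T^{2/3}\big\}\qquad\text{for }T\le KL^4.$$
In this range, the third batch improves the two-batch rate $\min\{T,(K\log K)^{1/3}T^{2/3}\}$ only by replacing $\log K$ with $\log\log K$.
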